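\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\renewcommand{\th}{\theta}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of blow-up for the nematic liquid crystal flow]{A short proof of finite time blow-up for the nematic liquid crystal flow in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Lin, Wang, Wei and Zhou used inner--outer gluing to construct solutions of the simplified nematic liquid crystal flow in a planar domain which blow up at $k$ prescribed points, at the rate $(T-t)/|\log(T-t)|^2$. We give a short, self-contained construction, based on the maximum principle for $\db u$ and the Brouwer degree. The velocity stays continuous up to the blow-up time. Their pointwise velocity estimate is obtained in a corrected form, with the terminal velocity subtracted.
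\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded smooth domain. We study the nematic liquid crystal flow
\begin{equation}\label{LCF}
\begin{cases}
\pd_t v+v\cdot\na v+\na P=\Delta v-\epsilon_0\na\cdot S&\text{in }\Omega\times(0,T),\\
\na\cdot v=0&\text{in }\Omega\times(0,T),\\
\pd_t u+v\cdot\na u=\Delta u+|\na u|^2u&\text{in }\Omega\times(0,T),
\end{cases}
\end{equation}
with the initial and boundary conditions
\begin{equation}\label{IBC}
(v,u)|_{t=0}=(v_0,u_0),\qquad (v,u)|_{\pd\Omega}=(0,u_0).
\end{equation}
The unknowns are the velocity $v\in\R^2$, the pressure $P$ and the orientation field $u\in\mathbb S^2$. The Ericksen stress is $S_{ij}=\pd_iu\cdot\pd_ju-\frac12|\na u|^2\delta_{ij}$, and $\epsilon_0>0$ is a coupling constant.

When $v=0$, the last equation is the harmonic map heat flow. Its singularities form by bubbling \cite{Struwe}, and Chang, Ding and Ye \cite{CDY} showed that this can happen in finite time. The simplest bubble is
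\[
W(y)=\frac1{1+|y|^2}\begin{bmatrix}2y\\|y|^2-1\end{bmatrix},\qquad y\in\R^2 .
\]
The rate $(T-t)/|\log(T-t)|^2$ for its scale was predicted by van den Berg, Hulshof and King \cite{BHK}. It was realized by Rapha\"el and Schweyer \cite{RS} under corotational symmetry, and by D\'avila, del Pino and Wei \cite{DPW} without symmetry and at several points.

System \eqref{LCF} goes back to Lin \cite{Lin}. Global weak solutions in dimension two were obtained by Lin, Lin and Wang \cite{LLW}, and singular solutions in dimension three by Huang, Lin, Liu and Wang \cite{HLLW}. Lai, Lin, Wang, Wei and Zhou \cite{LLWWZ} constructed blow-up for \eqref{LCF}--\eqref{IBC} at prescribed points; see \cite{LSWZ} for other boundary conditions. Their proof builds on the gluing scheme of \cite{DPW}, including its mode-by-mode linear theory and its solution of an integro-differential equation for the scale. We give a proof which needs none of this. Let $Q_\omega$ denote the rotation by the angle $\omega$ about $e_3=W(\infty)$.

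\begin{theorem}\label{thm}
Let $q_1,\dots,q_k\in\Omega$ be distinct. For all sufficiently small $T,\epsilon_0>0$ there are smooth data $(v_0,u_0)$, with $v_0\not\equiv0$, for which the solution of \eqref{LCF}--\eqref{IBC} is smooth for $0<t<T$ and blows up at time $T$ exactly at $q_1,\dots,q_k$. It has the following properties.

\textup{(i)} There are $u_*\in H^1(\Omega)\cap C(\bar\Omega)$, numbers $\kappa_j^*>0$, $\omega_j^*$, and functions
\[
\la_j(t)=\kappa_j^*\frac{T-t}{|\log(T-t)|^2}(1+o(1)),\qquad \omega_j(t)\to\omega_j^*,
\]
such that, as $t\to T$,
\begin{equation}\label{profile}
u(x,t)-u_*(x)-\sum_{j=1}^kQ_{\omega_j(t)}\Big[W\Big(\frac{x-q_j}{\la_j(t)}\Big)-W(\infty)\Big]\to0\quad\text{in }H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
In particular $|\na u(\cdot,t)|^2dx\rightharpoonup|\na u_*|^2dx+8\pi\sum_j\delta_{q_j}$ as Radon measures.

\textup{(ii)} The velocity is bounded and converges uniformly, as $t\to T$, to a field $v_*\in C^{1/4}(\bar\Omega)$ with $v_*(q_j)=0$. With $\nu=1/7$ and some $c>0$,
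\begin{equation}\label{vbound}
|v(x,t)-v_*(x)|\le c\sum_{j=1}^k\frac{\la_j^{\nu-1}(t)}{1+\big|\frac{x-q_j}{\la_j(t)}\big|}\qquad\text{in }\Omega\times(0,T).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains all the assertions of \cite[Theorem 1.1]{LLWWZ}, with the tilt angles $\alpha_j,\beta_j$ there equal to zero, apart from one. There, \eqref{vbound} is printed with $v$ in place of $v-v_*$, for some exponents $\nu_j\in(0,1)$. \emph{We do not prove that version on all of $\Omega$.}

The printed version forces $v(x,t)\to0$ for every $x\ne q_j$, so that the whole fluid comes to rest at time $T$. The argument of \cite{LLWWZ} does not give this either (we refer to the arXiv version of August 2019). It writes $v=\eta_\delta v_{in}+v_{out}$ and proves the pointwise bound for $v_{in}$ in Lemma 3.1. The part $v_{out}$, which carries an arbitrary initial velocity, is estimated only in Sobolev and H\"older norms in Lemma 3.3. Proposition 3.1 there omits $v_{out}$ near the singular point, and it fails as stated if the force is zero and $v_0\ne0$ near that point. So that argument also leaves a H\"older continuous remainder. We do not know whether $v_*\equiv0$ can be achieved.

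Near the singular points our estimate is the stronger one. Since $v$ is bounded, the printed inequality holds for $v$ itself, for \emph{every} $\nu\in(0,1)$, in the regions $|x-q_j|\le\la_j^\nu(t)$. For $\nu<1/2$ these contain the parabolic neighborhoods $|x-q_j|\le\sqrt{T-t}$ when $t$ is close to $T$. In particular, the growth $\|v\|_\infty\sim|\log(T-t)|$ conjectured in \cite[Remark 1.1]{LLWWZ} does not occur for our solutions.
\end{remark}

The proof estimates the true solution through its antiholomorphic derivative $\psi$, and has three ingredients. First, a bound on $\psi$ implies that $u$ is an exact bubble composed with a slowly varying M\"obius transformation. This takes the place of the linearization around the bubble. Second, $\psi$ solves a heat equation in which the bubble acts as an absorbing potential, so one explicit supersolution controls it. Third, the integral of $\psi$ against an explicit solution of the backward heat equation is almost conserved, and this gives the rate. The initial data are then selected by a degree argument.

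Several tools are borrowed. The smallness of $\db u$ was exploited by Topping \cite{Topping}, and the favorable sign in its Bochner formula by Liu and Yang \cite{LY}. The closest works are those of Song and Waldron \cite{SW} and of He, Li and Song \cite{HLS}. They use a bound on $\db u$, and the resulting bound on the stress, to analyze given singularities of the harmonic map flow and to bound their scale from above. Our factorization of $u$ is a version of the Carleman similarity principle, as in \cite{FHS}. The logarithmic bound for singular integrals is familiar from \cite{BKM}. Topological selection of the data is common in blow-up problems, see \cite{MZ}; we use it in the continuation form of Leray and Schauder \cite{LS}.

Section \ref{sec2} treats the structure of the orientation field, and Section \ref{sec3} the Stokes system. Section \ref{sec4} contains the a priori estimates and the proof of Theorem \ref{thm}.

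\medskip
\noindent{\bf Notation.} We identify $\R^2$ with $\C$ and put
\[
\th=T-t,\quad \ell=|\log\th|,\quad b=\ell^{-2},\quad \mu=b\th,\quad r=\min_j|x-q_j|,\quad \rho=(1+r^2/\mu^2)^{1/2}.
\]
We fix a small $d>0$ such that the closed discs $\bar B_{4d}(q_j)$ are disjoint and lie in $\Omega$. In one such disc we write $z=x-q_j$, center all balls at $q_j$ and drop the index $j$. The mean of $f$ over the circle $|z|=r$ is $\av f_r$. We fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\Omega$, the $q_j$ and $d$, but not on $t$, $T$, $\epsilon_0\in(0,1]$ or the solution. Throughout, $T$ is small.

\section{The structure of the orientation field}\label{sec2}

\subsection{The antiholomorphic derivative}

We use the stereographic coordinate $w=(u_1-iu_2)/(1+u_3)$, in which $e_3$ is $w=0$. The bubble $Q_\omega W((z-\xi)/\la)$ has coordinate $p/(z-\xi)$, where $p=\la e^{-i\omega}$. We denote it by $U_{p,\xi}$. It is conformal, and $|\na U_{p,\xi}|=\sqrt8\,|p|/(|p|^2+|z-\xi|^2)$.

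Let $J$ be the complex structure of $\mathbb S^2$ for which $w$ is holomorphic, and let $D$ be the covariant derivative along $u$. Set
\[
\psi=\pd_1u+J\pd_2u,\qquad \tau=\Delta u+|\na u|^2u,\qquad Y_1=v\cdot\na u,\qquad Y_2=JY_1 .
\]

\begin{lemma}
A smooth solution of \eqref{LCF} satisfies
\begin{gather}
D_t\psi-D_iD_i\psi+\tfrac12(|\na u|^2-|\psi|^2)\psi=-D_iY_i,\label{psi}\\
|\tau|\lesssim|D\psi|,\qquad |S|\lesssim|\psi||\na u|,\qquad \na\cdot S=(\na u)^T\tau.\label{stress}
\end{gather}
Where $w$ is finite, the function $g=\db w$ satisfies $|\psi|=4|g|/(1+|w|^2)$, and
\begin{equation}\label{weq}
\pd_tw-\Delta w=E:=-\frac{8\bar w}{1+|w|^2}\,g\,\pd w-v\cdot\na w,\qquad \pd_tg-\Delta g=\db E .
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau=(D_1-JD_2)\psi$ and $D_t\psi=(D_1+JD_2)(\tau-Y_1)$. On the unit sphere $[D_1,D_2]=-(J\pd_1u\cdot\pd_2u)J$, and $2J\pd_1u\cdot\pd_2u=|\na u|^2-|\psi|^2$. Hence
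\[
(D_1+JD_2)(D_1-JD_2)=D_iD_i-\tfrac12(|\na u|^2-|\psi|^2),
\]
which gives \eqref{psi}. Next, $S_{11}=-S_{22}=\frac12\psi\cdot(\pd_1u-J\pd_2u)$ and $S_{12}=\psi\cdot\pd_2u$, and $\na\cdot S$ is computed directly. Finally, \eqref{weq} is the last equation of \eqref{LCF} written in the metric $4|dw|^2/(1+|w|^2)^2$.
\end{proof}

\subsection{Initial data and admissible solutions}\label{data}

Let $\mathcal P\subset\C^{4k}$ be the set of $\mathbf p=(a_j^0,p_j^0,\xi_j^0,\gamma_j^0)_{j\le k}$ with
\[
|a_j^0|\le T^{1/4},\qquad |p_j^0-\mu(0)|\le\mu(0)/2,\qquad|\xi_j^0|\le\mu(0),\qquad|\gamma_j^0|\le T^{1/8}.
\]
Let $u_0=e_3$ where $r\ge2d$. In each disc $B_{2d}(q_j)$ let $u_0$ have the coordinate
\[
w_0=\eta\Big(\frac rd\Big)\Big[a_j^0+\frac{p_j^0}{z-\xi_j^0}-\frac{\bar z}{4\ell(0)}\Big(1-\eta\Big(\frac r{T^{3/4}}\Big)\Big)\Big].
\]
Then $u_0$ is smooth, $\|u_0\|_{C^2}\lesssim\mu(0)^{-2}$, and at $t=0$
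\begin{equation}\label{g0}
|\psi|\lesssim\frac1{\ell(0)},\qquad \psi=0\ \text{ for }r\le T^{3/4},\qquad g=-\frac1{4\ell(0)}\ \text{ for }2T^{3/4}\le r\le d .
\end{equation}
Fix divergence-free fields $V_0,V_{j,1},V_{j,2}\in C_c^\infty(\Omega)$ as follows. The field $V_0\not\equiv0$ is supported in $\{r>2d\}$. The field $V_{j,i}$ is supported in $B_{2d}(q_j)$ and equals the $i$-th unit vector on $B_d(q_j)$. Put
\[
v_0=TV_0+\sum_j\big(\operatorname{Re}\gamma_j^0\;V_{j,1}+\operatorname{Im}\gamma_j^0\;V_{j,2}\big)\not\equiv0 .
\]

We use the standard local theory. The Duhamel formulas for $v$ and $u-e_3$ define a contraction in $C([0,t];L^8\times W^{1,8})$ for small $t$. Indeed, the quadratic terms lie in $L^4$, and both semigroups map $L^4$ to $L^\infty$ with a gain of one derivative and norm $O(t^{-3/4})$; see Lemma \ref{semigroup}. The solution is smooth for $t>0$ and has $|u|=1$ (compare \cite{LLW}). It continues as long as $v$ and $\na u$ stay bounded, and it depends continuously on $(\mathbf p,t)$ in $C(\bar\Omega)\times C^1(\bar\Omega)$.

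Near each $q_j$ we define parameter functions $a,p,\xi,\gamma$ by
\[
a=\av w_\th,\qquad p=\av{zw}_\th,\qquad p\,\xi=\av{z^2w}_\th,\qquad\gamma=v(q_j+\sqrt\th,t).
\]
At $t=0$ they equal $a^0,p^0,\xi^0,\gamma^0$. We call a solution with the above data \emph{admissible on $[0,t_1]$}, where $t_1<T$, if it exists on this interval and satisfies there
\begin{gather}
|\psi|\le1\ \text{ in }\bar\Omega,\qquad |w|\le\tfrac12\ \text{ for }r\ge\th,\qquad|\na w|\le1\ \text{ for }r\ge d,\tag{A1}\label{A1}\\
|v|\le b\rho^{-1/2}+(\th+r^2)^{1/8}\ \text{ in }\bar\Omega,\tag{A2}\label{A2}\\
|a_j|\le\th^{1/4},\qquad|p_j-\mu|\le\mu/2,\qquad|\xi_j|\le\mu\qquad(1\le j\le k).\tag{A3}\label{A3}
\end{gather}

\subsection{Bubble decomposition}

\begin{prop}\label{bubble}
For an admissible solution, the following hold in each disc $B_{2d}$, with $U=U_{p(t),\xi(t)}$ and $0<\varrho\le2d$:
\begin{gather}
|u-U|\lesssim r^{3/4}+\th^{1/4},\qquad\|\na(u-U)\|_{L^2(B_\varrho)}\lesssim\varrho^{3/4}+\th^{1/4},\label{close}\\
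|\na(u-U)|\lesssim\ell+(r^{3/4}+\th^{1/4})|\na U|,\label{close1}\\
|\na u|\lesssim\mu^{-1}\rho^{-2}+\ell,\qquad \mu^{-1}\rho^{-2}\lesssim|\na u|+\ell,\label{grad}\\
|w-a|\lesssim r^{3/4}+\mu/r,\qquad|E|\lesssim\mu r^{-2}+\ell\qquad\text{for }r\ge\th.\label{neck}
\end{gather}
\end{prop}

\begin{proof}
{\bf Step 1. Factorization.} View $u$ as the line $\C(w,1)\subset\C^2$, so that $GL_2(\C)$ acts on $\mathbb S^2$ by M\"obius transformations. Let $\Pi$ be the orthogonal projection onto this line, and put $\Lambda=(\db\Pi)\Pi$. If $\Xi$ is a local nonvanishing section of the line, then differentiating $\Pi\Xi=\Xi$ gives
\[
\db\Xi=\Lambda\Xi+\Pi\db\Xi .
\]
Taking $\Xi=(w,1)$ or $(1,1/w)$ we find $|\Lambda|=|\psi|/4\le1$. Since $d$ is small, the equation
\[
M(z)=I+\frac1\pi\int_{B_{3d}}\Big(\frac1{z-z'}+\frac1{z'}\Big)\Lambda(z')M(z')\,dz'
\]
is solved by contraction in $L^\infty(B_{3d})$, with $|M-I|\le1/100$. We have $M(0)=I$ and $\db M=\Lambda M$. By the Calder\'on--Zygmund and Morrey inequalities,
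\[
\|\na M\|_{L^8(B_{3d})}\lesssim1,\qquad|M-I|\lesssim r^{3/4}.
\]
Now $\db(M^{-1}\Xi)=M^{-1}\Pi\db\Xi$ is a multiple of $M^{-1}\Xi$. So the ratio $h=M^{-1}\cdot w$ of the two components of $M^{-1}\Xi$ is a meromorphic function.

{\bf Step 2. The pole of $h$.} For $r\ge\th$, \eqref{A1} gives $|h|\le1$ and $|h-w|\lesssim r^{3/4}$. The number of poles of $h$ is its degree on $B_{3d}$ over the point $\infty$. Deform $M$ linearly to $I$, and then $t$ to $0$. The value $\infty$ is never taken on $\pd B_{3d}$, so this degree equals that of $w_0$, which is one. Thus
\[
h=h_0+\frac{p'}{z-\xi'},\qquad|\xi'|<\th,
\]
with $h_0$ holomorphic. The means of $h$, $zh$, $z^2h$ over $|z|=\th$ are $h_0(0)$, $p'$, $p'\xi'$. Comparing them with those of $w$ and using \eqref{A3}, we get
\[
|h_0(0)-a|\lesssim\th^{3/4},\qquad |p'-p|+|\xi'-\xi|\lesssim\th^{1/2}\mu .
\]
By the maximum principle $|h_0|\le2$, so $|\na h_0|\lesssim1$ on $B_{2d}$. This proves the first bound in \eqref{neck}. Moreover $u=N\cdot U$, where
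\[
N=M\begin{bmatrix}1&h_0\\0&1\end{bmatrix}\begin{bmatrix}p'/p&0\\(\xi-\xi')/p&1\end{bmatrix}.
\]
The matrix $N$ stays in a fixed compact subset of $GL_2(\C)$. On $B_{2d}$ it satisfies $|N-I|\lesssim r^{3/4}+\th^{1/4}$ and $|\na N|\lesssim1+|\na M|$. The chain rule gives
\begin{equation}\label{chain}
|\na(u-U)|\lesssim|\na N|+|N-I||\na U|,\qquad|\na u|\lesssim|\na U|+|\na N|,\qquad|\na U|\lesssim|\na u|+|\na N|.
\end{equation}
Since $|\na U|$ is comparable to $\mu^{-1}\rho^{-2}$, we obtain \eqref{close}. Together with \eqref{A1} we also get $\|\na u\|_{L^8(\Omega)}\lesssim\mu^{-1}$.

{\bf Step 3. Pointwise bounds.} It follows that $\|\pd_tu-\Delta u\|_{L^4}\lesssim\mu^{-2}$. As $\mu$ decreases in time, Duhamel's formula gives $\|u(t)\|_{C^{1,1/4}}\lesssim\mu^{-2}$, and hence $\|\Lambda M\|_{C^{1/4}}\lesssim\mu^{-4}$. The derivative $\pd M$ is the singular integral of the bounded function $\Lambda M$ with kernel $-\pi^{-1}(z-z')^{-2}$. For $z\in B_{2d}$, the region $|z-z'|<\mu^{16}$ contributes $O(1)$ by the H\"older bound, and the rest contributes $O(\ell)$. So $|\na N|\lesssim\ell$, and \eqref{chain} gives \eqref{close1} and \eqref{grad}. Finally, $|E|\lesssim|\na u|$ for $r\ge\th$ by \eqref{A1} and \eqref{A2}.
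\end{proof}

\begin{lemma}\label{outer}
Fix $\varrho>0$ and let $\Omega_\varrho=\bar\Omega\cap\{r\ge\varrho\}$. As $T\to0$, admissible solutions satisfy $\sup_t\|u(t)-e_3\|_{C^1(\Omega_\varrho)}\to0$ uniformly. If a solution is admissible on every $[0,t_1]\subset[0,T)$, then $u(t)$ converges in $C^1(\Omega_\varrho)$ as $t\to T$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ on $\Omega_\varrho$ and to $0$ for $r\le\varrho/2$. By \eqref{A1}, \eqref{A2} and \eqref{grad}, $\chi(u-e_3)$ solves the Dirichlet heat equation with a source bounded by $C_\varrho\ell^2$. Its initial value tends to $0$ in $C^2$ as $T\to0$. The heat semigroup maps $L^\infty$ to $C^1$ with norm $O(\sigma^{-1/2})$, and $\ell(t-\sigma)\le|\log\sigma|$. Both claims follow from Duhamel's formula, because $\sigma^{-1/2}\log^2\sigma$ is integrable at $0$.
\end{proof}

\section{The Stokes system with a concentrated stress}\label{sec3}

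Let $\mathbb P$ be the Helmholtz projection and $A$ the Stokes operator of $\Omega$ with the no-slip condition. Put $\mathcal T(\sigma)F=e^{-\sigma A}\mathbb P\,\na\cdot F$. The solution of the Stokes system with force $\na\cdot F$ is
\[
v(t)=e^{-tA}v_0+\int_0^t\mathcal T(t-s)F(s)\,ds .
\]
We compare it with its free evolution up to time $T$,
\[
\tilde v(t)=e^{-\th A}v(t)=e^{-TA}v_0+\int_0^t\mathcal T(T-s)F(s)\,ds .
\]

\begin{prop}\label{stokes}
Let $v_0$ be as in Section \ref{data}, and suppose that on $\Omega\times[0,t_1]$
\begin{equation}\label{force}
|F|\lesssim\epsilon_0\,b\mu^{-1}\rho^{-3/2}\,\mathbf 1_{\{r\le d\}}+\ell .
\end{equation}
Then, for $0\le t\le t'\le t_1$ and with $\th=T-t$,
\[
\|\tilde v(t)\|_{C^{1/4}}\lesssim T^{1/24},\qquad\|\tilde v(t')-\tilde v(t)\|_\infty\lesssim\th^{1/6},\qquad|v(t)-\tilde v(t)|\lesssim\epsilon_0b\rho^{-1/2}+\th^{1/6}.
\]
\end{prop}

We use two classical facts. For $1<p<\infty$, the operator $-A$ generates an analytic semigroup on the space $L^p_\sigma(\Omega)$ of solenoidal fields, with domain $W^{2,p}\cap W_0^{1,p}\cap L^p_\sigma$ \cite{Giga}. On $\R^2$, the kernel $\mathcal O_\sigma$ of $\na^2\Delta^{-1}e^{\sigma\Delta}$ obeys the Oseen bounds $|\na^m\mathcal O_\sigma(x)|\le C_m(|x|^2+\sigma)^{-1-m/2}$ \cite{Sol}.

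\begin{lemma}\label{semigroup}
For $0<\sigma\le1$, $p\in\{\frac32,4\}$, $\alpha\in\{0,\frac14\}$ and $m\in\{0,1\}$,
\begin{equation}\label{smoothing}
\|\pd_\sigma^m\mathcal T(\sigma)F\|_{C^\alpha}\lesssim\sigma^{-m-\frac12-\frac1p-\frac\alpha2}\|F\|_{L^p}.
\end{equation}
If $F$ is bounded and supported in $\{r\le d\}$, then also
\begin{equation}\label{kernel}
|\mathcal T(\sigma)F(x)|\lesssim\int\frac{|F(x')|\,dx'}{(|x-x'|^2+\sigma)^{3/2}}+\sigma^{-1/4}\|F\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Analyticity and interpolation give $\|\na e^{-\sigma A}\|_{L^{p'}\to L^{p'}}\lesssim\sigma^{-1/2}$. By duality, $\|\mathcal T(\sigma)\|_{L^p\to L^p}\lesssim\sigma^{-1/2}$. The Gagliardo--Nirenberg inequality gives $\|A^me^{-\sigma A}\|_{L^p\to C^\alpha}\lesssim\sigma^{-m-1/p-\alpha/2}$. Composing the two bounds proves \eqref{smoothing}.

For \eqref{kernel} we may assume that $F$ is smooth. On $\R^2$ write $\na\cdot F=\na^\perp\Phi_0+\na\pi$, and let $\Phi=e^{\sigma\Delta}\Phi_0$. The functions $\Phi$ and $\pi$ are convolutions of $F$ with entries of $\mathcal O_\sigma$ and $\mathcal O_0$. Put $\chi=\eta(r/2d)$. On the support of $\na\chi$, all spatial derivatives of $\Phi$ and $\pi$ are $O(\|F\|_{L^1})$. The field $v^\sharp=\na^\perp(\chi\Phi)$ is solenoidal and compactly supported in $\Omega$. It is bounded by the right side of \eqref{kernel}, and
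\[
(\pd_\sigma-\Delta)v^\sharp=O(\|F\|_{L^1}),\qquad v^\sharp|_{\sigma=0}=\na\cdot F-\na(\chi\pi)+O(\|F\|_{L^1}).
\]
Apply $\mathbb P$, Duhamel's formula and the bound $\|e^{-\sigma A}\|_{L^4\to L^\infty}\lesssim\sigma^{-1/4}$. This gives $|v^\sharp-\mathcal T(\sigma)F|\lesssim\sigma^{-1/4}\|F\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stokes}]
Split $F=F_1+F_2$ according to the two terms in \eqref{force}. Then $\|F_1\|_{L^{3/2}}\lesssim\mu^{1/3}$ and $\|F_2\|_{L^4}\lesssim\ell$, so \eqref{smoothing} gives
\begin{equation}\label{old}
\|\pd_\sigma^m\mathcal T(\sigma)F(s)\|_{C^\alpha}\lesssim(T-s)^{-m-\frac56-\frac\alpha2}\qquad\text{for }\tfrac12(T-s)\le\sigma\le1 .
\end{equation}
Since $\|v_0\|_{C^2}\lesssim T^{1/8}$, the first two estimates follow by integration. For the third, write
\[
v(t)-\tilde v(t)=(e^{-tA}-e^{-TA})v_0+\int_0^t\big[\mathcal T(t-s)-\mathcal T(T-s)\big]F(s)\,ds .
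\]
The first term is $O(\th^{3/4})$, because $Av_0$ is bounded in $L^4$. For $s\le t-\th$, the integrand is $O(\th(T-s)^{-11/6})$ by \eqref{old} with $m=1$, and this contributes $O(\th^{1/6})$. For $s\ge t-\th$, the terms $\mathcal T(T-s)F$ and $\mathcal T(t-s)F_2$ contribute $O(\th^{1/6})$ and $O(\ell\th^{1/4})$. In this range $b(s),\mu(s)$ are comparable to $b(t),\mu(t)$. So by \eqref{kernel}, integrated first in $s$, the remaining term $\mathcal T(t-s)F_1$ contributes at most a constant times
\[
\epsilon_0b\int_{\{r\le d\}}\frac{\mu^{-1}\rho(x')^{-3/2}}{|x-x'|}\,dx'+\th^{3/4}\lesssim\epsilon_0b\rho(x)^{-1/2}+\th^{3/4}.\qedhere
\]
\end{proof}

\section{Construction of the blow-up solution}\label{sec4}

In Sections \ref{secu}--\ref{secp}, $(v,u)$ is admissible on $[0,t_1]$. We show that \eqref{A1}--\eqref{A3} improve if the parameter functions take the right values at time $t_1$.

\subsection{Estimates of the orientation field}\label{secu}

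\begin{prop}\label{barrier}
For $r\le d$,
\begin{equation}\label{psibound}
|\psi|\lesssim b\Big(1+\log\rho+\frac{r^2}{\ell\th}\Big).
\end{equation}
Moreover, the inequalities in \eqref{A1} are strict.
\end{prop}

\begin{proof}
We work in one disc $B_{2d}$, and put $Z=r^2/\th$ and
\[
\Sigma=b\mu^{-2}\rho^{-21/10}+\frac{b(1+Z)}{\ell\th}.
\]

{\bf Step 1. A scalar inequality.} Let $f=(|\psi|^2+b^2)^{1/2}\le2$ and $\mathbf n=\psi/f$. Since $b$ decreases, $\pd_tf\le\mathbf n\cdot D_t\psi$. Also
\[
\Delta f-\mathbf n\cdot D_iD_i\psi=\frac{|D\psi|^2-|\na f|^2}f\ge f|D\mathbf n|^2 .
\]
With $Y_i'=-\mathbf n\cdot Y_i$, Young's inequality gives $-\mathbf n\cdot D_iY_i\le\na\cdot Y'+f|D\mathbf n|^2+|Y_1|^2/(2b)$. As $|\psi|^2/f\ge f-b$, equation \eqref{psi} yields
\[
\pd_tf-\Delta f+\tfrac12|\na u|^2f\le\na\cdot Y'+\tfrac12\big(b+|v|^2/b\big)|\na u|^2+1,\qquad|Y'|\lesssim|v||\na u| .
\]
By \eqref{grad}, $\frac12|\na u|^2\ge c_0\mu^{-2}\rho^{-4}-C\ell^2$ for a fixed $c_0\in(0,1]$. By \eqref{A2} and \eqref{grad},
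\begin{align*}
|v|&\lesssim b\rho^{-1/5},&|\na u|&\lesssim\mu^{-1}\rho^{-19/10}&&\text{for }r\le\sqrt\th,\\
|v|&\lesssim\min\{1,\th^{1/8}(1+Z)\},&|\na u|&\lesssim\ell&&\text{for }r\ge\sqrt\th .
\end{align*}
(In the first region we used $\rho\le2\ell^2\th^{-1/2}$.) Therefore
\begin{equation}\label{sub}
\mathcal Lf\le\na\cdot Y'+C\Sigma,\qquad|Y'|\lesssim\mu\Sigma,\qquad\text{where }\mathcal L=\pd_t-\Delta+c_0\mu^{-2}\rho^{-4}.
\end{equation}

{\bf Step 2. A supersolution.} Let
\[
\Theta=\tilde b\Big(H+\frac{4Z}\ell\Big),\qquad\tilde b=b\,e^{-1/\sqrt\ell},\qquad H=\log\rho^2-\rho^{-1/10}+1+\frac5{c_0}.
\]
We have $\mu^2\Delta\log\rho^2=4\rho^{-4}$ and $\mu^2\Delta\rho^{-\delta}=\delta^2\rho^{-2-\delta}-\delta(2+\delta)\rho^{-4-\delta}$. Since $H\ge5/c_0$, it follows that
\[
(-\Delta+c_0\mu^{-2}\rho^{-4})H\ge\tfrac1{100}\mu^{-2}\rho^{-21/10}.
\]
From $-\th\dot\mu\ge\mu$ we get $\th\,\pd_tH\ge2-2\rho^{-2}$, and from $\rho^2\le(1+Z)\ell^4/\th$ we get $H\le\ell+5\log\ell+Z$. Finally $\th\,\pd_t\log\tilde b=-2\ell^{-1}+\frac12\ell^{-3/2}$, $\th\,\pd_tZ=Z$ and $\th\Delta Z=4$. Hence
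\begin{align*}
\frac\th{\tilde b}\mathcal L\Theta&\ge\frac{\th\rho^{-21/10}}{100\mu^2}+2-\frac2{\rho^2}-\Big(\frac2\ell-\frac1{2\ell^{3/2}}\Big)(\ell+5\log\ell+Z)+\frac4\ell\Big(Z-4-\frac{3Z}\ell\Big)\\
&\ge\frac{\th\rho^{-21/10}}{200\mu^2}+\frac{1+Z}\ell .
\end{align*}
Here the two constants $2$ cancel, and the remaining term $\frac12\ell^{-1/2}$ dominates $\ell^{-1}\log\ell$. Thus $\mathcal L\Theta\gtrsim\Sigma$.

{\bf Step 3. Comparison.} Let $K$ be a large constant and $\zeta=K\Theta-f$. By \eqref{g0}, $f\lesssim\Theta$ at $t=0$, so $\zeta\gtrsim Kb$ at that time. Also $\zeta>0$ for $d\le r\le2d$, where $\Theta$ is large. Suppose that $\zeta$ vanishes for the first time at $(x_0,t_0)$. Let $\mu_0,\Sigma_0$ be the values of $\mu,\Sigma$ at this point.

On the cylinder $B_{\mu_0}(x_0)\times[\max\{0,t_0-\mu_0^2\},t_0]$, the functions $\mu$ and $\Sigma$ are comparable to $\mu_0$ and $\Sigma_0$. Moreover $\mu\ge\mu_0$ and $\zeta\ge0$ there. So \eqref{sub} gives, for $K$ large,
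\[
(\pd_t-\Delta+\mu_0^{-2})\zeta\ge cK\Sigma_0-\na\cdot Y',\qquad|Y'|\lesssim\mu_0\Sigma_0 .
\]
If the cylinder starts at $t=0$, then $\zeta\gtrsim K\mu_0^2\Sigma_0$ on its base, because $\mu^2\Sigma\lesssim b$. Rescale to the unit disc and apply Duhamel's formula with zero lateral data. The constant source, or the initial value in the truncated case, contributes at least $c'K\mu_0^2\Sigma_0$ at $(x_0,t_0)$. The Dirichlet heat semigroup satisfies $\|e^{\sigma\Delta}\na\cdot\|_{L^\infty\to L^\infty}\lesssim\sigma^{-1/2}$, so $Y'$ contributes $O(\mu_0^2\Sigma_0)$. Therefore
\[
0=\zeta(x_0,t_0)\ge(c'K-C)\mu_0^2\Sigma_0,
\]
which is false for a fixed large $K$. This proves \eqref{psibound}.

{\bf Step 4. Improvement of \eqref{A1}.} By \eqref{neck} and \eqref{A3}, $|w|\le1/4$ for $\th\le r\le\varrho$, with $\varrho$ small and fixed. Lemma \ref{outer} shows that $w$, $\na w$ and $\psi$ are small for $r\ge\varrho$. For $r\le\sqrt\th$, \eqref{psibound} gives $|\psi|\lesssim1/\ell$.

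It remains to bound $\psi$ in the space-time region $\mathcal R=\{\sqrt\th<r<d\}$, where $|E|\lesssim\ell$. The function $\phi=\int_0^t\db e^{(t-s)\Delta}(E\mathbf 1_{\mathcal R})\,ds$, formed with the heat semigroup of $\R^2$, is continuous and $O(T^{1/4})$. By \eqref{weq}, $g-\phi$ is caloric in $\mathcal R$. On the parabolic boundary it tends to zero as $T\to0$, by the bounds just listed and \eqref{g0}. The maximum principle gives $|\psi|<1$.
\end{proof}

\subsection{Estimates of the velocity field}\label{secv}

For $r\le d$ we have $|\psi|\lesssim b\rho^{1/2}$. This follows from \eqref{psibound} if $r\le\sqrt\th$, and from $|\psi|\le1$ otherwise. So \eqref{stress} and \eqref{grad} give
\begin{equation}\label{Sbound}
|S|\lesssim b\mu^{-1}\rho^{-3/2}\,\mathbf 1_{\{r\le d\}}+\ell .
\end{equation}
Hence Proposition \ref{stokes} applies to $v$, with $F=-\epsilon_0S-v\otimes v$.

\begin{prop}\label{velocity}
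If $\epsilon_0$ is small and $\gamma_j(t_1)=0$ for all $j$, then \eqref{A2} holds with its right side multiplied by $1/2$.
\end{prop}

\begin{proof}
Let $\th_1=T-t_1$ and $x_j=q_j+\sqrt{\th_1}$. At $(x_j,t_1)$ we have $v=0$ and $b\rho^{-1/2}\le\th_1^{1/4}$. So Proposition \ref{stokes} gives $|\tilde v(x_j,t_1)|\lesssim\th_1^{1/6}$, and then, for $t\le t_1$,
\[
|\tilde v(x,t)|\lesssim\th^{1/6}+T^{1/24}(r+\sqrt\th)^{1/4}.
\]
Therefore $|v|\lesssim\epsilon_0b\rho^{-1/2}+T^{1/24}(\th+r^2)^{1/8}$.
\end{proof}

This is the only place where the smallness of $\epsilon_0$ is used.

\subsection{Reduced equations for the parameter functions}\label{secp}

Here $o(1)$ denotes a quantity which tends to zero as $\th\to0$, uniformly over all admissible solutions, all $T$ and all $\epsilon_0\le1$. Since $\th\le T$, it is small on the whole time interval.

\begin{prop}\label{reduced}
For each $j$ there is a function $\kappa:[0,t_1]\to\C$ with $|\kappa(0)-1|\lesssim1/\ell(0)$ such that, for $0\le t\le t'\le t_1$ and with $\th,\ell,\mu$ evaluated at $t$,
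\begin{gather}
|\kappa(t)-\kappa(t')|\lesssim\frac{\log\ell}\ell,\qquad|a(t)-a(t')|\lesssim\th^{3/8},\label{ka}\\
p(t)-p(t')=\kappa(t)\big(\mu(t)-\mu(t')\big)+o(\mu),\qquad\xi(t)-\xi(t')=o(\mu).\label{pxi}
\end{gather}
\end{prop}

\begin{proof}
{\bf Step 1. An almost conserved quantity.} The function
\[
\Gamma=\log\Big(\frac r\th\Big)\frac{e^{-r^2/4\th}}{4\pi\th}
\]
solves $\pd_t\Gamma+\Delta\Gamma=0$ for $r>0$, and it vanishes on $r=\th$. Define
\[
\kappa(t)=-8\int_{r>\th}\eta(2r/d)\,g\,\Gamma\,dx .
\]
Since $\int_{r>\th}\Gamma\,dx=\ell/2+O(1)$, \eqref{g0} gives $\kappa(0)=1+O(1/\ell(0))$. Now use \eqref{weq} and Green's formula. Terms containing derivatives of the cut-off are exponentially small, and the only boundary term is $\oint_{r=\th}g\,\pd_r\Gamma$. On that circle $|g|\lesssim b\log\ell$ by \eqref{psibound}. With \eqref{neck} we find
\[
|\dot\kappa|\lesssim\frac{b\log\ell}\th+\int_{r>\th}\Big(\frac\mu{r^2}+\ell\Big)\Big(\frac1r+\frac{\ell r}\th\Big)\frac{e^{-r^2/4\th}}\th\,dx+1\lesssim\frac{\log\ell}{\ell^2\th}.
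\]
Since $dt/\th=d\ell$, the first bound in \eqref{ka} follows.

It suffices to prove the other three estimates for $t'-t\le\th/2$. The general case follows by summing over the times at which $T-t$ halves. From now on $\th,\ell,b,\mu,\kappa$ keep their values at time $t$.

{\bf Step 2. The parameter $a$.} Let $\chi\ge0$ be a bump function of integral one, supported in $\sqrt\th\le r\le2\sqrt\th$, with $|\na\chi|\lesssim\th^{-3/2}$. Since $\pd_tw=4\pd g+E$ and $g$ is bounded, $\int w\chi$ changes by $O(\th^{1/2})$ on $[t,t']$. By \eqref{neck} it equals $a+O(\th^{3/8})$. This proves \eqref{ka}.

For \eqref{pxi} we take an arbitrary sequence of admissible solutions and times with $\th\to0$. It is enough to prove the estimates along a subsequence. We suppress the index, and assume that $s'=(t'-t)/\th$ and $\epsilon_0$ converge.

{\bf Step 3. The parameter $p$.} For $s\le s'$ let $\hat g(y,s)=\ell\,g(\sqrt\th\,y,t+\th s)$. By \eqref{psibound}, $\limsup|\hat g|\le C$ on compact subsets of $\{y\neq0\}$, with one constant $C$. Also $(\pd_s-\Delta)\hat g=\db(\ell\sqrt\th E)$, and $\ell\sqrt\th E\to0$ on such sets by \eqref{neck}. If the initial time $s=-t/\th$ stays bounded, then by \eqref{g0} $\hat g$ is eventually constant on each such set at that time. In this case we extend $\hat g$ to earlier times by its initial values, and $E$ by zero.

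By interior H\"older estimates, a subsequence converges locally uniformly to a bounded ancient caloric function on $\{y\ne0\}$. The line $y=0$ is removable, as one sees with logarithmic cut-offs. So the limit is a constant, by Liouville's theorem. In the definition of $\kappa$ we have $\log(r/\th)=\ell/2+\log|y|$ and $|\hat g|\lesssim1+|y|^2$. By dominated convergence, the constant is $-\lim\kappa/4$. Thus
\begin{equation}\label{flat}
g=-\frac{\kappa+o(1)}{4\ell}\quad\text{on }[t,t'],\ \text{locally uniformly in }z/\sqrt\th\in\C\setminus\{0\}.
\end{equation}

Let $m=\av{zw}_r$. In polar coordinates, $g=\db w$ and \eqref{weq} give
\[
\pd_rm=2r\av g_r,\qquad\pd_tm=2r\,\pd_r\av g_r+\av{zE}_r .
\]
Consider $\mathcal I=\int_\th^{\sqrt\th}m\,dr/r$ on $[t,t']$. The second identity, with \eqref{neck}, \eqref{psibound} and \eqref{flat}, gives
\[
\dot{\mathcal I}=2\av g_{\sqrt\th}-2\av g_\th+O(b)=-\frac{\kappa+o(1)}{2\ell}.
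\]
At each time $t''\in[t,t']$ we have $m=p(t'')$ on the circle $r=T-t''$. So the first identity, \eqref{flat} and the bound $|g|\lesssim1/\ell$ give
\[
\mathcal I(t'')=\frac\ell2\,p(t'')-\frac{(\kappa+o(1))\th}{8\ell}.
\]
Comparing the two formulas, we get $p(t)-p(t')=\kappa b(t'-t)+o(\mu)$. Since $\mu(t)-\mu(t')=b(t'-t)+o(\mu)$, this is the first part of \eqref{pxi}.

{\bf Step 4. The parameter $\xi$.} We now rescale to the size of the bubble. For $0\le s\le s'$ let
\[
(\hat u,\hat v,\hat\tau,\hat S)(y,s)=(u,\,b^{-1}v,\,\th\tau,\,\th S)(\mu y,t+\th s),\qquad(\hat p,\hat\xi)(s)=\mu^{-1}(p,\xi)(t+\th s).
\]
Because $\mu=b\th$, the system becomes
\begin{gather*}
\pd_s\hat u+\hat v\cdot\na\hat u=\hat\tau,\qquad(\na\hat u)^T\hat\tau=\na\cdot\hat S,\\
\frac{\mu^2}\th(\pd_s\hat v+\hat v\cdot\na\hat v)+\na\hat P=\Delta\hat v-\epsilon_0\na\cdot\hat S .
\end{gather*}
By \eqref{A2}, \eqref{Sbound}, \eqref{close} and \eqref{close1}, we have locally uniformly
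\[
|\hat v|\lesssim(1+|y|)^{-1/2}+o(1),\quad|\hat S|\lesssim(1+|y|)^{-3/2}+o(1),\quad|\hat u-U_{\hat p,\hat\xi}|+|\na(\hat u-U_{\hat p,\hat\xi})|=o(1).
\]
Multiply \eqref{psi} by $\chi^2\psi$, where $\chi=\eta(r/R\mu)$ and $R$ is fixed. On the support of $\chi$ we have $|\psi|+|v|\le C_Rb$ and $|\na u|\le C_R/\mu$. Hence
\[
\frac d{dt}\int\chi^2|\psi|^2+\int\chi^2|D\psi|^2\lesssim\int\Big(|\na\chi|^2|\psi|^2+\chi^2|Y_1|^2+\chi^2|\psi|^4\Big)\le C_Rb^2 .
\]
So $\int_t^{t'}\int_{B_{R\mu}}|\tau|^2\le C_Rb^2\th$. This says that $\hat\tau$, and with it $\pd_s\hat u$, is bounded in $L^2(B_R\times(0,s'))$.

The map $(p,\xi)\mapsto U_{p,\xi}\in L^2(B_1)$ is an injective immersion, hence bi-Lipschitz on compact subsets of $\{p\ne0\}$. It follows that $\hat p$ and $\hat\xi$ change by $O(|s_1-s_2|^{1/2})+o(1)$ between any times $s_1$ and $s_2$. A subsequence therefore converges uniformly, and the limit lies in $H^1$. We may assume that $\lim s'>0$, and we must show that the limit $\hat\xi$ is constant.

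Pass to weak limits in $\hat v,\hat S,\hat\tau$, keeping the same names, and put $U=U_{\hat p,\hat\xi}$. Since $U$ is conformal and $\pd_sU=-\big(\hat\xi'+(\hat p'/\hat p)(y-\hat\xi)\big)\cdot\na U$, we obtain for almost every $s$
\[
-\Delta\hat v+\na\hat P=-\epsilon_0\mathcal G,\qquad\na\cdot\hat v=0,\qquad
\mathcal G=\na\cdot\hat S=\tfrac12|\na U|^2\Big(\hat v-\hat\xi'-\frac{\hat p'}{\hat p}(y-\hat\xi)\Big),
\]
where now $\epsilon_0\ge0$. The decay of $\hat S$ gives $\int\mathcal G=0$. Take even parts with respect to $y-\hat\xi$, which removes the term with $\hat p'$. The even part $v_e$ of $\hat v$ is solenoidal and satisfies
\[
-\Delta v_e+\na P_e=-\epsilon_0\mathcal G_e,\qquad\mathcal G_e=\tfrac12|\na U|^2(v_e-\hat\xi'),\qquad\int\mathcal G_e=0 .
\]
We have $v_e=O(|y|^{-1/2})$ and $\mathcal G_e=O(|y|^{-4})$. By Liouville's theorem, $v_e$ is the Stokes potential of $-\epsilon_0\mathcal G_e$, so $|\na v_e|+|P_e|=O(|y|^{-1})$ for a suitable choice of $P_e$. We may therefore test with $v_e$, and get
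\[
\int|\na v_e|^2=-\epsilon_0\int\mathcal G_e\cdot(v_e-\hat\xi')=-\frac{\epsilon_0}2\int|\na U|^2|v_e-\hat\xi'|^2\le0 .
\]
So $v_e=0$, and then $\int\mathcal G_e=0$ gives $\hat\xi'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

{\bf Choice of the data.} Let $\mathcal K$ be the set of $(\mathbf p,t_1)\in\mathcal P\times[0,T)$ for which the solution is admissible on $[0,t_1]$. Admissible solutions have $v$ and $\na u$ bounded up to time $t_1$, by \eqref{A1}, \eqref{A2} and \eqref{grad}. So the local theory shows that $\mathcal K$ is closed in $\mathcal P\times[0,T)$. Let $\mathcal U\subset\mathcal K$ be the subset on which $\mathbf p$ is interior to $\mathcal P$ and all inequalities in \eqref{A1}--\eqref{A3} are strict. It is open in $\C^{4k}\times[0,T)$. Consider the continuous map
\[
X:\mathcal K\to\C^{4k},\qquad X(\mathbf p,t_1)=\big(a_j,\ p_j-\mu,\ \xi_j,\ \gamma_j\big)_{j\le k}\Big|_{t=t_1}.
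\]

All zeros of $X$ lie in $\mathcal U$. Indeed, suppose that $X(\mathbf p,t_1)=0$. Propositions \ref{barrier} and \ref{velocity} make \eqref{A1} and \eqref{A2} strict, and the latter also gives $|\gamma_j^0|<T^{1/8}$. Proposition \ref{reduced} with $t'=t_1$ gives
\[
|a_j|\lesssim\th^{3/8},\qquad|p_j-\mu|\le(|\kappa_j-1|+o(1))\mu,\qquad\xi_j=o(\mu).
\]
Since $\kappa_j$ is close to $1$ for small $T$, \eqref{A3} is strict. At $t=0$ this shows that $\mathbf p$ is interior to $\mathcal P$.

By the homotopy invariance of the Brouwer degree on varying domains \cite{LS}, the degree $\deg(X(\cdot,t_1),\mathcal U_{t_1},0)$ on the slice $\mathcal U_{t_1}$ does not depend on $t_1$. At $t_1=0$ we have $X=\mathbf p-\mathbf p_0$, where $\mathbf p_0=(0,\mu(0),0,0)_{j\le k}$. The data given by $\mathbf p_0$ satisfy \eqref{A1}--\eqref{A3} by inspection, so the degree is one. Hence, for any sequence $t_n\uparrow T$, there are points $(\mathbf p_n,t_n)\in\mathcal K$. As $\mathcal K$ is closed, a limit point of $(\mathbf p_n)$ gives a solution which is admissible on every $[0,t_1]\subset[0,T)$. We fix this solution.

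\medskip
{\bf The rate and the centers.} By \eqref{ka}, $\kappa_j(t)$ has a limit $\kappa_j^*e^{-i\omega_j^*}$ close to $1$. By \eqref{A3}, $p_j(t')$ and $\xi_j(t')$ tend to $0$ as $t'\to T$. Letting $t'\to T$ in \eqref{pxi} gives
\[
p_j=\kappa_j^*e^{-i\omega_j^*}\mu\,(1+o(1)),\qquad\xi_j=o(\mu).
\]
Define $\la_j$ and $\omega_j$ by $p_j=\la_je^{-i\omega_j}$. They have the stated behavior.

\medskip
{\bf The profile.} Let $U_j(x,t)=U_{p_j,\xi_j}(x-q_j)$ and $u^\flat=u-\sum_j(U_j-e_3)$. By Lemma \ref{outer}, $u^\flat(t)$ converges in $C^1(\Omega_\varrho)$ for every $\varrho>0$. By \eqref{close},
\[
\limsup_{t\to T}\|u^\flat(t)-e_3\|_{H^1\cap L^\infty(B_\varrho(q_j))}\lesssim\varrho^{3/4}.
\]
So $u^\flat(t)$ is Cauchy in $H^1(\Omega)\cap C(\bar\Omega)$, and we call its limit $u_*$. Since $\xi_j=o(\la_j)$, replacing $\xi_j$ by $0$ changes $U_j$ by $o(1)$ in $H^1(\Omega)\cap L^\infty(\Omega)$. This proves \eqref{profile}. The convergence of measures follows, because $\na U_j\rightharpoonup0$ in $L^2$ and $|\na U_j|^2dx\rightharpoonup8\pi\delta_{q_j}$. By \eqref{grad}, $|\na u(q_j,t)|\to\infty$, while $\na u$ stays bounded away from the $q_j$ by Lemma \ref{outer}.

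\medskip
{\bf The velocity.} By Proposition \ref{stokes}, $\tilde v(t)$ converges uniformly to some $v_*\in C^{1/4}(\bar\Omega)$, and
\[
|v-v_*|\lesssim b\rho^{-1/2}+\th^{1/6}\lesssim\frac{\mu^{1/7}}{\mu+r}.
\]
The first inequality gives the uniform convergence of $v$. The second gives \eqref{vbound}, since each $\la_j$ is comparable to $\mu$. Finally, \eqref{A2} shows that $v$ is bounded and that $|v_*|\le r^{1/4}$, so $v_*(q_j)=0$. \qed

\end{document}
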